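\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\a{\mathfrak a}\def\b{\mathfrak b}\def\fc{\mathfrak c}\def\g{\mathfrak g}
\def\h{\mathfrak h}\def\k{\mathfrak k}\def\fl{\mathfrak l}\def\m{\mathfrak m}
\def\n{\mathfrak n}\def\p{\mathfrak p}\def\q{\mathfrak q}\def\fr{\mathfrak r}
\def\s{\mathfrak s}\def\R{\mathbb R}\def\C{\mathbb C}
\def\CE{\mathcal E}\def\CO{\mathcal O}
\def\ga{\gamma}\def\Ga{\Gamma}\def\la{\lambda}\def\La{\Lambda}
\def\ph{\varphi}\def\eps{\varepsilon}\def\bs{\backslash}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Sym}{Sym}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

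\begin{document}

\title{Pfaffians and the geometric zeta-functions\\ of locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deitmar showed that the generalized Selberg zeta function of a compact locally symmetric space is meromorphic, that its divisor is given by Lie algebra cohomology, and that this divisor lies on two lines. We give a simpler proof of the full theorem. The theory of Euler-Poincar\'e functions and of their orbital integrals is replaced by one explicit formula, which is verified by an integration by parts and a Gaussian integral.

\medskip\noindent
Mathematics Subject Classification: Primary 11F72, Secondary 11M36, 22E46, 53C35.
\end{abstract}

\tableofcontents

\begin{center}{\bf Introduction}\end{center}

The zeta function of a compact hyperbolic surface is an Euler product over its closed geodesics, and A.~Selberg \cite{Sel} read off its continuation and its zeros from the trace formula. R.~Gangolli \cite{Gang} carried this over to spaces of rank one. For these spaces A.~Juhl (see \cite{Ju}) combined the trace formula with the character formula of H.~Hecht and W.~Schmid \cite{HS}, and so expressed the divisor through $\n$-cohomology.

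In higher rank, closed geodesics come in families, and each family has to be counted with an Euler number. H.~Moscovici and R.~Stanton \cite{MS}, and later S.~Shen \cite{Sh}, did this by heat kernel methods in fundamental rank one. The general theorem, stated below as Theorem \ref{main}, is due to A.~Deitmar \cite{D1}, who afterwards rearranged its proof around a Lefschetz formula \cite{D2,D3}.

Both versions of his proof produce the Euler numbers from an Euler-Poincar\'e function on a Levi component. In \cite{D1} this function is built from pseudo-coefficients on a double cover \cite{Lab}. Its orbital integrals are found from Harish-Chandra's Fourier inversion formula, a heat kernel computation \cite{BM} and Harish-Chandra's limit formula. The resulting constants are then compared with a formula for the Euler number in terms of roots and volumes. The final test function is neither smooth nor compactly supported, so the trace formula has to be extended as well.

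None of these steps is used here. Near a given conjugacy class we write down a smooth test function with small support. On the Lie algebra of the centralizer it is, up to a cutoff,
$$
(2\pi)^{-n}\Pf(\partial)(\Pf\cdot h),
$$
where $\Pf$ is the Pfaffian of the isotropy representation and $h$ is the weight we wish to give the geodesics. The only orbital integral that occurs is the value of this function at the origin, and that value is $h(0)$ times the Gauss-Bonnet integrand.

Beyond the basic theory of semisimple groups, we quote the Gauss-Bonnet theorem and three results on which Juhl's rank one argument already rests. These are the trace formula for smooth compactly supported functions, Harish-Chandra's regularity theorem and the Hecht-Schmid formula. No lemma of \cite{D1,D2,D3} is assumed, and all questions of convergence are treated in full.

Several ideas are borrowed. The use of the Hecht-Schmid formula and the passage through a Lefschetz formula are Juhl's and Deitmar's. The identity of Section 1 is a form of the Berline-Vergne localization formula \cite{BV}, and we prove it by Bismut's deformation \cite{Bi}. It is closely related to the formulas for projections of orbits in \cite{DHV,Pa}. Thom forms have been used to construct explicit test functions for a different trace formula in \cite{MSY}. The reduction to a centralizer is Harish-Chandra's method of descent. Our contribution is the observation that localization and descent make Euler-Poincar\'e functions unnecessary.

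\bigskip\noindent{\bf Notation}

\medskip
German letters denote real Lie algebras. They are complexified without mention when they meet complex representations. A subscript $x$ on a group or a Lie algebra denotes the centralizer of $x$. In expressions like $\det(1-x|\n)$ the action is the adjoint one. Compact groups carry the Haar measure of mass one.

\section{Pfaffian functions}

This section is pure calculus. It will be applied to the Lie algebra of a centralizer.

Let $\fl$ be a real Lie algebra with a nondegenerate invariant symmetric form $(\,,)$ and an orthogonal decomposition $\fl=\fr\oplus\q$ such that
$$
[\fr,\fr]\subset\fr,\qquad[\fr,\q]\subset\q,\qquad[\q,\q]\subset\fr .
$$
Assume that $\q$ is positive definite and of even dimension $2n$. Fix an orthonormal basis $Y_1,\dots,Y_{2n}$ of $\q$, with dual basis $\xi_1,\dots,\xi_{2n}$. We write elements of $\fl$ as $W=T+Y$ with $T\in\fr$, $Y\in\q$. We put $dW=dT\,dY$, where $dT$ is any Lebesgue measure and $dY$ is the Euclidean one.

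Let $\Pf(T)$ be the Pfaffian of the matrix with entries $(T,[Y_i,Y_j])$, so that $\Pf(T)^2=\det(\ad T|\q)$. Let $\Pf(\partial)$ be the Pfaffian of the matrix of directional derivatives $\partial_{[Y_i,Y_j]}$ on $\fr$. For $n=0$ both equal $1$. Put
$$
R=\sum_{i<j}[Y_i,Y_j]\,\xi_i\xi_j\ \in\ \fr\otimes\wedge^2\q^*,
$$
and for $u\in C^\infty(\fr)$ define $u(T+R)$ by its finite Taylor series at $T$. If $[\omega]$ denotes the coefficient of $\xi_1\cdots\xi_{2n}$ in $\omega$, the definition of the Pfaffian says that
$$
[e^{(T,R)}]=\Pf(T),\qquad [u(T+R)]=\Pf(\partial)u(T).
$$
The $2$-forms $(R,[Y_i,Y_j])$ are the curvature forms of the Riemannian symmetric space attached to $(\fl,\fr)$. So the constant
$$
e(\fl):=(2\pi)^{-n}[\Pf(R)]=(2\pi)^{-n}\Pf(\partial)\Pf
$$
is its {\bf Euler density}. The Gauss-Bonnet theorem \cite{Ch} states that $\chi(Q)=e(\fl)\vol(Q)$ for every compact manifold $Q$ locally isometric to this space.

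\begin{theorem}\label{pfaff}
For every neighborhood $\Omega$ of $0$ in $\fl$ there is a neighborhood $\Omega'\subset\Omega\cap\fr$ of $0$ in $\fr$ with the following property. For each $h\in C_c^\infty(\Omega')$ there is an $f\in C_c^\infty(\Omega)$ such that $f(0)=e(\fl)h(0)$ and
$$
\int_\fl\Theta(W)f(W)\,dW=\int_\fr\Theta(T)\det(\ad T|\q)\,h(T)\,dT
$$
for every continuous function $\Theta$ on $\fl$ which is invariant under $\exp(\ad\fl)$.
\end{theorem}

\prf
Choose $\beta\in C_c^\infty(\R)$ equal to $1$ near $0$, and $\Omega'$ so small that $\beta((T,T))=1$ on $\Omega'$. Put
$$
u=(2\pi)^{-n}\Pf\cdot h,\qquad f(W)=\beta((W,W))\,\Pf(\partial)u(T).
$$
As $(Y,Y)=(W,W)-(T,T)$, the support of $f$ is compact, and it lies in $\Omega$ if $\Omega'$ and the support of $\beta$ are small. Since $\Pf$ is homogeneous of degree $n$, we have $f(0)=e(\fl)h(0)$.

Let $L_i$ be the vector field $W\mapsto[Y_i,W]$. Let $\delta$ be the odd derivation of $C^\infty(\fl)\otimes\wedge^*\q^*$ given by
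$$
\delta F=\sum_i(L_iF)\,\xi_i\quad\text{for }F\in C^\infty(\fl),\qquad\delta\xi_i=(Y,Y_i).
$$
Then $\delta(W,W)=0$ and $\delta T=\sum_i[Y_i,Y]\xi_i=-\delta R$. Thus $\delta$ kills every smooth function of $(W,W)$ and $T+R$. The Jacobi identity gives $(R,R)=0$, so for $\eta=\sum_i(Y,Y_i)\xi_i$ we get
$$
\delta\eta=(Y,Y)-2(T,R)=(W,W)-(T+R,T+R).
$$
Hence $\delta$ kills the compactly supported element
$$
\omega_s=\beta((W,W))\,u(T+R)\,e^{-s\,\delta\eta},
$$
and $\frac{d}{ds}\omega_s=-\delta(\eta\,\omega_s)$. The top coefficient of the right hand side has the form $\sum L_iF_i$ with $F_i\in C_c^\infty(\fl)$. The flows of the $L_i$ preserve the measure $\Theta\,dW$. Therefore $\int\Theta\,[\omega_s]\,dW$ does not depend on $s$.

Now $[\omega_0]=f$, whereas for $s\to\infty$
$$
[\omega_s]=\beta((W,W))\,e^{-s(Y,Y)}\left((2s)^n\Pf(T)u(T)+O(s^{n-1})\right),
$$
with support in a fixed compact set. As $(s/\pi)^ne^{-s(Y,Y)}dY$ tends to the Dirac measure, the integral equals $(2\pi)^n\int_\fr\Theta\Pf u\,dT=\int_\fr\Theta\Pf^2h\,dT$.
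\qed

\section{The zeta function}

Let $G$ be a connected semisimple Lie group with trivial center, $K$ a maximal compact subgroup, $\theta$ the Cartan involution and $\g=\k\oplus\p$ the Cartan decomposition. Fix an invariant symmetric form $(\,,)$ on $\g$ such that $-(\cdot,\theta\,\cdot)$ is an inner product. It gives a metric on $X=G/K$. Let $\Ga\subset G$ be a cocompact lattice which is {\bf neat}: no $\Ad(\ga)$ has a root of unity other than $1$ as an eigenvalue. In particular $\Ga$ is torsion-free.

Let $H=AB$ be a $\theta$-stable Cartan subgroup, with $A\subset\exp\p$ of dimension one and $B\subset K$. Let $P=MAN$ be a parabolic subgroup with split component $A$. Put $K_M=K\cap M$, $\p_M=\p\cap\m$ and $\bar\n=\theta\n$. Let $H_1\in\a$ be the unit vector on which the roots in $\n$ are positive, and put
$$
a_t=\exp(tH_1),\qquad A^+=\{a_t:t>0\},\qquad\rho=\tfrac12\tr(\ad H_1|\n).
$$
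(In \cite{D1} the number $\rho$ is written $|\rho_0|$.) If $V$ is an $\a$-module and $\la\in\C$, then $V_\la$ is the generalized $\la$-eigenspace of $H_1$.

Put $S=AK_M$ and $S^+=A^+K_M$. Suppose that $g\in G$ conjugates $x=ak\in S^+$ to $x'=a'k'\in S^+$. By the Jordan decomposition $gag^{-1}=a'$. Comparing lengths gives $a=a'$, so $g\in AM$. The polar decomposition of $g$ now shows that $x$ and $x'$ are conjugate under $K_M$. For $x=x'$ it shows that
$$
G_x=AK_x\exp(\q_x),\qquad S_x=AK_x,\qquad\g_x=\s_x\oplus\q_x,
$$
where $\q_x$ is the space of $k$-fixed vectors in $\p_M$. Thus $G_x/K_x=\R\times Q_x$, where $A$ acts by translations on $\R$ and $Q_x$ is the symmetric space of $(\g_x,\s_x)$. If $x\in A^+B$, then $\b$ acts on $\q_x$ without zero weight. So $\dim\q_x$ is even, and Section 1 applies to $\g_x$. We give $A$ the measure $dt$, and $G_x$ the Haar measure that induces the Riemannian measure on $G_x/K_x$.

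Let $\CE_P(\Ga)$ be the set of conjugacy classes $[\ga]$ of $\Ga$ such that $\ga$ is conjugate in $G$ to some $x_\ga=a_{l_\ga}m_\ga\in A^+B$. The lengths $l_\ga$ are bounded below by some $l_{\min}>0$. Call $\ga$ {\bf primitive} if it is not a proper power in $\Ga$, and let $\CE_P^p(\Ga)\subset\CE_P(\Ga)$ be the set of primitive classes. The closed geodesics in the class $[\ga]$ sweep out a compact manifold $X_\ga\cong\Ga_\ga\bs(\R\times Q_{x_\ga})$, see \cite{DKV}. Its first {\bf higher Euler number} is defined in terms of the Betti numbers by
$$
\chi_1(X_\ga)=\sum_j(-1)^{j+1}j\,b_j(X_\ga).
$$

Let $(\tau,V_\tau)$ be a finite dimensional representation of $K_M$, and $(\ph,V_\ph)$ a finite dimensional unitary representation of $\Ga$. For $\pi$ in the unitary dual $\hat G$, let $N_{\Ga,\ph}(\pi)$ be its multiplicity in $L^2(\Ga\bs G,\ph)$. Let $\pi_K$ be its module of $K$-finite vectors, and put ${}^\theta\pi=\pi\circ\theta$.

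\begin{theorem}[Deitmar]\label{main}
The product
$$
Z(s)=\prod_{[\ga]\in\CE_P^p(\Ga)}\ \prod_{j\ge0}\det\left(1-e^{-sl_\ga}\,\ph(\ga)\otimes\tau(m_\ga)\otimes\Sym^j(x_\ga^{-1}|\n)\right)^{\chi_1(X_\ga)}
$$
converges for large ${\rm Re}(s)$ and extends to a meromorphic function on $\C$. Its order at $s=\la$ is the finite sum
$$
(-1)^{\dim\n}\sum_{\pi\in\hat G}N_{\Ga,\ph}({}^\theta\pi)\sum_{p,q}(-1)^{p+q}\dim\left(H^q(\n,\pi_K)\otimes\wedge^p\p_M\otimes V_\tau\right)^{K_M}_{-\la}.
$$
All zeros and poles of $Z(s+\rho)$ lie in $\R\cup i\R$.
\end{theorem}

The proof occupies the rest of the paper. We begin with the convergence.

\begin{lemma}\label{geod}
Let $[\ga]\in\CE_P(\Ga)$. Then $\ga$ is a positive power of exactly one primitive element $\ga_0$. We have $[\ga_0]\in\CE_P(\Ga)$, $X_{\ga_0}=X_\ga$ and
$$
l_{\ga_0}\,\chi_1(X_\ga)=e(\g_{x_\ga})\vol(X_\ga).
$$
The sum of the absolute values of these numbers over the classes with $l_\ga\le t$ grows at most exponentially in $t$.
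\end{lemma}

\prf
After conjugating $\Ga$ we may assume $\ga=x_\ga$. If $\ga$ is a positive power of $\sigma\in\Ga$, then $\g_\sigma=\g_\ga\supset\h$ by neatness, so $\sigma\in H$. The group $\Ga\cap H$ projects isomorphically onto a discrete subgroup of $A$, so it has a generator $\ga_0\in A^+B$. This is the only primitive root of $\ga$, and being unique it commutes with $\Ga_\ga$. Thus $\Ga_{\ga_0}=\Ga_\ga$ and $\g_{\ga_0}=\g_\ga$, whence $X_{\ga_0}=X_\ga$.

The element $\ga_0$ acts on $\R\times Q_\ga$ as the translation by $l_{\ga_0}$. The stabilizer in $\Ga_\ga$ of a line $\R\times\{y\}$ acts on it freely and discretely. So it is cyclic, and the primitive element $\ga_0$ generates it. Hence the circle $\R/l_{\ga_0}\mathbb Z$ acts freely on $X_\ga$. The quotient $Q$ is locally isometric to $Q_\ga$, and $\vol(X_\ga)=l_{\ga_0}\vol(Q)$. The closed form $dt$ has nonzero integral over the fibres, so $b_j(X_\ga)=b_j(Q)+b_{j-1}(Q)$ by the Leray-Hirsch theorem. Therefore $\chi_1(X_\ga)=\chi(Q)=e(\g_\ga)\vol(Q)$.

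The numbers $e(\g_x)$ are bounded, as is clear from their definition. Since the curvature is nonpositive, the tube of radius one around the totally geodesic submanifold $X_\ga\subset\Ga_\ga\bs X$ has volume at least $c\vol(X_\ga)$, with $c>0$ depending only on $\dim X$. On this tube $d(z,\ga z)\le l_\ga+2$. Summing over the classes we get
$$
c\sum_{l_\ga\le t}\vol(X_\ga)\le\int_{\Ga\bs X}\#\{\ga\in\Ga:d(z,\ga z)\le t+2\}\,dz.
$$
The right hand side grows at most exponentially, because the volume of balls in $X$ does.
\qed

We have $\sum_j\tr\Sym^j(x^{-1}|\n)=\det(1-x^{-1}|\n)^{-1}$ for $x=a_tk$, absolutely and uniformly for $t\ge l_{\min}$. So the lemma shows that for large ${\rm Re}(s)$ the product converges and
\begin{equation}\label{logder}
\frac{Z'}{Z}(s)=\sum_{[\ga]\in\CE_P(\Ga)}c_\ga e^{-sl_\ga},\qquad
c_\ga=l_{\ga_0}\chi_1(X_\ga)\frac{\tr\ph(\ga)\,\tr\tau(m_\ga)}{\det(1-x_\ga^{-1}|\n)}.
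\end{equation}

\section{The construction of the test function}

For $\Phi\in C_c^\infty(G)$ put $\CO_\ga(\Phi)=\int_{G/G_\ga}\Phi(g\ga g^{-1})\,dg$. The {\bf Selberg trace formula} \cite{Wa} is the identity of absolutely convergent sums
$$
\sum_{\pi\in\hat G}N_{\Ga,\ph}(\pi)\tr\pi(\Phi)=\sum_{[\ga]}\tr\ph(\ga)\vol(\Ga_\ga\bs G_\ga)\,\CO_\ga(\Phi).
$$
For $x=ak\in S^+$ put
$$
J(x)=|\det(1-x|\g/\s)|=|\det(1-x|\n\oplus\bar\n)|\,\det(1-k|\p_M).
$$
Let $\Sigma\subset S^+$ be the closed set of all $K_M$-conjugates of elements of $A^+B$. Then $J$ vanishes outside $\Sigma$. Indeed, $\g_x$ contains a Cartan subalgebra of $\g$. If $J(x)\ne0$, this subalgebra lies in $\s$, and so it is $K_M$-conjugate to $\h$.

\begin{proposition}\label{test}
For every class function $h$ on $S$ which is smooth and compactly supported in $S^+$ there is a $\Phi\in C_c^\infty(G)$ such that
\begin{itemize}
\item[(a)] $\int_G\Theta\,\Phi=\int_{S^+}\Theta Jh$ for every continuous class function $\Theta$ on $G$;
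\item[(b)] for $\ga\in\Ga$, the number $\vol(\Ga_\ga\bs G_\ga)\CO_\ga(\Phi)$ equals $l_{\ga_0}\chi_1(X_\ga)h(x_\ga)$ if $[\ga]\in\CE_P(\Ga)$, and is zero otherwise.
\end{itemize}
\end{proposition}

\prf
If $h$ is supported outside $\Sigma$, take $\Phi=0$. By a $K_M$-invariant partition of unity it is therefore enough to fix $x\in A^+B$ and to treat those $h$ that are supported near the $S$-conjugacy class of $x$.

For $C=G$ or $C=S$, the map $C\times_{C_x}\fc_x\to C$, $(c,W)\mapsto c\,xe^Wc^{-1}$, has Jacobian
$$
j_C(W)=\left|\det(1-xe^W|\fc/\fc_x)\ \det\left(\left.\frac{1-e^{-\ad W}}{\ad W}\right|\fc_x\right)\right|,
$$
and $j_C(0)\ne0$. Since $x$ acts trivially on $\q_x$, we have
\begin{equation}\label{jac}
j_G(T)\det(\ad T|\q_x)=J(xe^T)\,j_S(T)\qquad\text{for }T\in\s_x.
\end{equation}
Let $\sigma$ be a smooth section of $G\to G/G_x$ through $1$, defined on a neighborhood $V$ of the base point. Let $\Omega$ be a neighborhood of $0$ in $\g_x$. If both are small, then
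$$
\kappa(v,W)=\sigma(v)\,xe^W\sigma(v)^{-1}
$$
is a diffeomorphism from $V\times\Omega$ onto a neighborhood $U$ of $x$.

Write $G=\Ga D$ with $D$ compact. The compact sets $\{g^{-1}\ga g:g\in D\}$, $\ga\in\Ga$, form a locally finite family. So the $G$-conjugacy classes which meet $\Ga$ are closed, hence embedded, and they form a locally finite family too. After shrinking $V$ and $\Omega$ we may thus assume that such a class meets $U$ only if it contains $x$, and that it then meets $U$ exactly in $\kappa(V\times\{0\})$.

Apply Theorem \ref{pfaff} to $\g_x=\s_x\oplus\q_x$. Take for $\Omega'$ a ball so small that $S\times_{S_x}\Omega'$ is mapped diffeomorphically onto a neighborhood of the class of $x$ in $S^+$, and let $h$ be supported in this neighborhood. Let $f$ be the function attached to $T\mapsto h(xe^T)$, $T\in\Omega'$. Choose $\alpha\in C_c^\infty(V)$ with integral one over $G/G_x$ and put
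$$
\Phi(\kappa(v,W))=\alpha(v)f(W),\qquad\Phi=0\ \text{outside }U.
$$
By Theorem \ref{pfaff}, by (\ref{jac}) and by $\vol(S/S_x)=1$,
$$
\int_G\Theta\,\Phi=\int_\Omega\Theta(xe^W)j_G(W)f(W)\,dW=\int_{\Omega'}(\Theta Jh)(xe^T)\,j_S(T)\,dT=\int_{S^+}\Theta Jh.
$$
This is (a). If $\ga$ is not conjugate to $x$ in $G$, its class misses $U$, and both sides of (b) vanish. If it is, then $\CO_\ga(\Phi)=f(0)=e(\g_x)h(x_\ga)$ and $\vol(\Ga_\ga\bs G_\ga)=\vol(X_\ga)$. So (b) follows from Lemma \ref{geod}.
\qed

\section{Characters and $\n$-cohomology}

Choose positive roots for $(\g,\h)$ which include those in $\n$, and let $\rho_\g$ be their half sum. For $x\in H$ put $\Delta(x)=\prod_{\alpha>0}(1-x^{-\alpha})$. Let $\Delta_M$ be the same product over the positive roots of $\m$. We use two theorems on the character $\Theta_\pi$ of $\pi\in\hat G$.

\medskip\noindent
{\bf The regularity theorem} (\cite{HC}, see \cite[Chapter X]{Kn}). The character $\Theta_\pi$ is a locally integrable class function which is analytic on the regular set. (We set it equal to zero elsewhere.) If $\La\in\h_\C^*$ represents the infinitesimal character of $\pi$ and $x\in H$ is regular, then there are polynomials $p_w$ such that for small $Y\in\h$
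$$
(\Delta\Theta_\pi)(xe^Y)=\sum_{w\in W(\g_\C,\h_\C)}p_w(Y)\,e^{(w\La-\rho_\g)(Y)}.
$$

\noindent
{\bf The Hecht-Schmid formula} (\cite[\S2 and Theorem 3.6]{HS}). The spaces $H^q(\bar\n,\pi_K)$ are Harish-Chandra modules for $AM$. If $x\in AM$ is regular in $G$ and all its eigenvalues on $\bar\n$ have modulus less than one, then
$$
\Theta_\pi(x)\det(1-x|\n)=\sum_q(-1)^q\,\Theta_{H^q(\bar\n,\pi_K)}(x).
$$
In \cite{HS} this is written in terms of homology. The two forms are equivalent because $H_q\cong H^{\dim\n-q}\otimes\wedge^{\dim\n}\bar\n$.

\medskip
Define a virtual $K_M$-module and an integer by
$$
E_\pi(\la)=(-1)^{\dim\n}\sum_{p,q}(-1)^{p+q}H^q(\bar\n,\pi_K)_\la\otimes\wedge^p\p_M,\qquad
m_\pi(\la)=\dim(E_\pi(\la)\otimes V_\tau)^{K_M}.
$$
For given $\pi$ they vanish for all but finitely many $\la$. The next two lemmas adapt arguments of \cite[\S4]{AS}.

\begin{lemma}\label{char}
Each $E_\pi(\la)$ is a finite combination of irreducible modules. For almost all $x=a_tk\in S^+$, including all regular $x\in A^+B$,
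$$
\frac{J(x)\,\Theta_\pi(x)}{\det(1-x^{-1}|\n)}=\sum_\la e^{\la t}\tr(k|E_\pi(\la)).
$$
\end{lemma}

\prf
Let $V$ be an irreducible Harish-Chandra module for $M$. Filter it by applying the filtration of the enveloping algebra to a $K_M$-type. Then ${\rm gr}\,V$ is finitely generated over $\Sym(\p_M)$, so its Koszul complex has finite dimensional homology. Taking Euler characteristics in each $K_M$-type, we see that $\sum_p(-1)^pV\otimes\wedge^p\p_M$ is a finite combination of irreducible modules. Its character is $\det(1-k|\p_M)\,\vartheta_V$, where $\vartheta_V$ is the distribution $u\mapsto\tr(u|V)$ on $K_M$.

On the open set of those $M$-regular $k\in K_M$ with $\det(1-k|\p_M)\ne0$ we have $\vartheta_V=\Theta_V$. To see this, let $u$ be a test function on this set and let $\alpha\in C_c^\infty(M)$ have integral one. The image of $\alpha(m)u(k)\,dm\,dk$ under the submersion $(m,k)\mapsto mkm^{-1}$ is a test function $F$ on $M$. On a Hilbert space realization of $V$ it acts by an average of conjugates of the trace class operator given by $u$. So $\vartheta_V(u)=\int_M\Theta_VF=\int_{K_M}\Theta_Vu$.

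It remains to compare signs. We have $\det(1-x|\bar\n)=\det(1-x^{-1}|\n)>0$ and
$$
|\det(1-x|\n)|=(-1)^{\dim\n}\det(k|\n)\det(1-x|\n).
$$
Since $K$ is connected and $\p\cong\a\oplus\p_M\oplus\n$ under $K_M$, we have $\det(k|\n)=\det(k|\p_M)$. As $\dim\p_M$ is even, this equals $1$ whenever $\det(1-k|\p_M)\ne0$.

Now apply the above to the composition factors $V$ of the $H^q(\bar\n,\pi_K)_\la$. The Hecht-Schmid formula gives the claim at every regular $x$ with $J(x)\ne0$. By analyticity such points have full measure in each component of $S^+$ that meets $\Sigma$. On the other components $\det(1-k|\p_M)$ is identically zero, and so are both sides.
\qed

\begin{lemma}\label{expo}
There is a finite set $\Xi\subset i\b^*$, independent of $\pi$, with the following property. If $m_\pi(\la)\ne0$, then the infinitesimal character of $\pi$ has a representative $\La$ with $\La(H_1)=\la-\rho$ and $\mu:=\La|_\b\in\Xi$. In particular,
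\begin{equation}\label{square}
(\la-\rho)^2=(\La,\La)-(\mu,\mu)\ \in\ \R .
\end{equation}
\end{lemma}

\prf
Multiply the formula of Lemma \ref{char} by $\tr\tau(k)$ and integrate over $K_M$. As $J$ vanishes outside $\Sigma$, Weyl's integration formula gives, with a constant $c>0$,
$$
\sum_\la m_\pi(\la)e^{\la t}=c\,e^{2\rho t}\int_B(\Delta\Theta_\pi)(a_tb)\ \overline{\Delta_M(b)}\,\tr\tau(b)\,db .
$$
By Lemma \ref{char}, the function $\Delta\Theta_\pi$ is a quotient of analytic functions on each component of $A^+B$. So a single local expression from the regularity theorem is valid on the regular points of the whole component. It is periodic in the $\b$-variable. Hence it is a combination of functions $t^je^{(w\La(H_1)-\rho)t}$, each multiplied by a character of the torus $B^0$ with differential $(w\La-\rho_\g)|_\b$. The trigonometric polynomial $\overline{\Delta_M}\tr\tau$ does not depend on $\pi$, so only characters from a fixed finite set survive the integration. Comparing exponents proves the first claim.

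Finally, $(\La,\La)-(\rho_\g,\rho_\g)$ is the Casimir eigenvalue of a unitary representation, so $(\La,\La)$ is real.
\qed

The next lemma ensures that the divisor is discrete. It is known, for instance from the theory of lowest $K$-types \cite{Vo}. We give a direct proof by the standard device of semiclassical measures.

\begin{lemma}\label{finite}
Only finitely many irreducible summands of $L^2(\Ga\bs G,\ph)$ have their infinitesimal character in a given bounded set.
\end{lemma}

\prf
Suppose that $\pi_1,\pi_2,\dots$ are mutually orthogonal such summands. Let $(Y_i)$ be an orthonormal basis of $\g$ for $-(\cdot,\theta\,\cdot)$. The operator $\mathcal L=-\sum Y_i^2$ is elliptic on the compact manifold $\Ga\bs G$. So its least eigenvalue $\eps_j^{-2}$ on $\pi_j$ tends to infinity, and the derivatives of order $d$ of a corresponding unit eigenvector $v_j\in\pi_j$ have norm $O(\eps_j^{-d})$.

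View $a\in\Sym(\g_\C)$ as a polynomial on $\g$ by means of $(\,,)$. Let $a_j$ be the operator obtained by symmetrizing $a$ and replacing each $Y\in\g$ by $-i\eps_j\pi_j(Y)$. For $r=\sum Y_i^2$ this gives $r_j=\eps_j^2\mathcal L$. Along a subsequence, $\omega(a)=\lim\langle a_jv_j,v_j\rangle$ exists for all $a$, and $\omega(a\bar b)=\lim\langle a_jv_j,b_jv_j\rangle$. So $\omega$ is a positive functional which kills the multiples of $r-1$. By the spectral theorem it is a probability measure on the sphere $r=1$. If $a$ is invariant and homogeneous of positive degree, then the $a_j$ are scalars tending to zero, so $\omega(|a|^2)=0$. Thus the support of $\omega$ consists of nilpotent elements.

Let $\{\,,\}$ be the Poisson bracket extending the Lie bracket. Put $F(a,b)=-i\,\omega(\{r,a\}\bar b)$. Since $r_j-1$ is nonnegative on $\pi_j$ and kills $v_j$,
$$
F(a,a)=\lim\eps_j^{-1}\langle[r_j,a_j]v_j,a_jv_j\rangle=\lim\eps_j^{-1}\langle(r_j-1)a_jv_j,a_jv_j\rangle\ge0 .
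$$
But $F(\bar a,\bar a)=-\overline{F(a,a)}$. So $F(a,a)=0$ for all $a$, and $F=0$ by polarization. Taking $a=Y\in\g$ and $b=\{r,Y\}$, we find that $\{r,Y\}(W)=-2([W,\theta W],Y)$ vanishes for $W$ in the support of $\omega$. For such $W$ the operator $\ad W$ is therefore both normal and nilpotent. Hence $W=0$, which contradicts $r(W)=1$.
\qed

\section{The divisor of the zeta function}

By Lemmas \ref{expo} and \ref{finite}, only finitely many pairs $(\pi,\la)$ with $\la$ in a given bounded set have $N_{\Ga,\ph}(\pi)m_\pi(\la)\ne0$. So
$$
m(\la)=\sum_{\pi\in\hat G}N_{\Ga,\ph}(\pi)\,m_\pi(\la)
$$
is a divisor on $\C$. By (\ref{square}) it is supported in $\rho+(\R\cup i\R)$. The involution $\theta$ interchanges $\n$ and $\bar\n$, fixes $K_M$ pointwise and sends $H_1$ to $-H_1$. So $m(\la)$ is the number displayed in Theorem \ref{main}. We have to show that $Z$ is meromorphic with divisor $m$.

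For $\psi\in C_c^\infty(0,\infty)$ put $\hat\psi(z)=\int\psi(t)e^{zt}dt$.

\begin{proposition}[Lefschetz formula]\label{lef}
For every $\psi\in C_c^\infty(0,\infty)$ we have, with absolute convergence,
$$
\sum_\la m(\la)\hat\psi(\la)=\sum_{[\ga]\in\CE_P(\Ga)}c_\ga\,\psi(l_\ga).
$$
\end{proposition}

\prf
Let $\Phi$ be attached by Proposition \ref{test} to
$$
h(a_tk)=\frac{\psi(t)\tr\tau(k)}{\det(1-(a_tk)^{-1}|\n)}.
$$
By property (b), the geometric side of the trace formula is $\sum c_\ga\psi(l_\ga)$.

Property (a) also holds for $\Theta_\pi$. Indeed, the singular set of $G$ is the zero set of an analytic class function $d$. Apply (a) to $\zeta_j(d)\Theta_\pi$, where the continuous functions $\zeta_j\ge0$ vanish near $0$ and increase to $1$ at all other points. Then let $j\to\infty$. Dominated convergence applies on $G$ by the regularity theorem and on $S^+$ by Lemma \ref{char}. That lemma now gives
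$$
\tr\pi(\Phi)=\int_{S^+}\Theta_\pi Jh=\sum_\la m_\pi(\la)\hat\psi(\la)=:T_\pi(\psi).
$$
So $\sum_\pi N_{\Ga,\ph}(\pi)T_\pi(\psi)$ converges absolutely to $\sum c_\ga\psi(l_\ga)$, for every $\psi$.

It remains to separate the {\bf exponents} of $\pi$, by which we mean the $\la$ with $m_\pi(\la)\ne0$. By (\ref{square}) there are at most $\nu=2|\Xi|$ of them, and for any two the number $(\la-\rho)^2-(\la'-\rho)^2$ lies in a fixed finite set. So if $|\la|$ is large and $\la'\ne\la$, then $|\la'|\le2|\la|$ and $|\la-\la'|\ge c/|\la|$, with $c>0$ independent of $\pi$. Hence the polynomial
$$
q(z)=(z/\la)^{2\nu}\prod_{\la'\ne\la}\frac{z-\la'}{\la-\la'}
$$
has degree less than $3\nu$ and uniformly bounded coefficients. It follows that
$$
|m_\pi(\la)\hat\psi(\la)|=\left|T_\pi\!\left(q(-\tfrac d{dt})\psi\right)\right|\le C\sum_{j<3\nu}|T_\pi(\psi^{(j)})|.
$$
After multiplication by $N_{\Ga,\ph}(\pi)$, the right hand side is summable over $\pi$. The remaining pairs $(\pi,\la)$, with $|\la|$ bounded, contribute finitely many terms.
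\qed

\noindent{\bf Proof of Theorem \ref{main}: }
Fix $\psi\ge0$ of integral one, supported in $(0,l_{\min})$. Then $\hat\psi(\la)\ge1$ for $\la\ge0$. The $m(\la)$ are integers, so by Proposition \ref{lef} only finitely many $\la\ge0$ have $m(\la)\ne0$. Thus ${\rm Re}(\la)$ is bounded above on the support of $m$.

Put $\Psi(t)=\int_{-\infty}^t\psi$ and, for $u>0$, apply Proposition \ref{lef} to $(\Psi(t)-\Psi(t-u))e^{-st}$. An integration by parts gives
$$
\sum_\la m(\la)\frac{\hat\psi(\la-s)}{s-\la}\left(1-e^{(\la-s)u}\right)=\sum_{[\ga]\in\CE_P(\Ga)}c_\ga\left(1-\Psi(l_\ga-u)\right)e^{-sl_\ga}.
$$
The seminorm $\phi\mapsto\sum|m(\la)\hat\phi(\la)|$ is finite on $C_c^\infty(0,\infty)$, so it is continuous by the Banach-Steinhaus theorem. Taking $\phi(t)=\psi(t)e^{-st}$, we see that $\sum|m(\la)\hat\psi(\la-s)|$ is locally bounded in $s\in\C$. For large ${\rm Re}(s)$ we may therefore let $u\to\infty$, and (\ref{logder}) gives
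$$
\frac{Z'}{Z}(s)=\sum_\la m(\la)\,\frac{\hat\psi(\la-s)}{s-\la}.
$$
By the same bound, and since $1/(s-\la)\to0$ as $\la\to\infty$, the tails of this series tend to zero locally uniformly on $\C$. So the series is a meromorphic function with simple poles. As $\hat\psi(0)=1$, its residue at $\la$ is the integer $m(\la)$. Hence $Z$ extends meromorphically to $\C$, with divisor $m$.
\qed

\end{document}
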